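# A short proof of the Vugalter–Weidl asymptotics for the pseudo-relativistic pair operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vugalter and Weidl found the asymptotics, at large total momentum, of the sum of the negative eigenvalues of the pseudo-relativistic two-body operator. We give a short, self-contained proof. The upper bound comes from a two-line inequality for a pair of projections, and the only fact used about the kinetic energy is that its sublevel sets are explicit ellipsoids. The proof covers all potentials in $L^{(d+1)/2}\cap L^{d+1}$, including the case $d=3$, which Vugalter and Weidl left open.

## 1. Introduction

### Setting

Let $d\ge2$, fix masses $m_\pm>0$, and put $M=m_++m_-$. For total momentum $P=(p,0,\dots,0)$ with $p>0$, the kinetic energy of the pair is

$$
T_p(k)=\sqrt{|k|^2+m_+^2}+\sqrt{|P-k|^2+m_-^2}-\sqrt{p^2+M^2}\ \ge 0,\qquad k\in\mathbb R^d .
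$$

We study $H=H_p(V)=T_p(D)-V$ on $L^2(\mathbb R^d)$, where $D=-i\nabla$. All potentials below are real and lie in $L^d+L^\infty$. Since $T_p(k)-2|k|$ is bounded in $k$, Sobolev's inequality defines $H$ as a self-adjoint operator, bounded below, with form domain $H^{1/2}(\mathbb R^d)$. Expressions such as $\langle u,Hu\rangle$ denote quadratic forms.

Write $a_\pm=\max\{\pm a,0\}$, $d\nu(k)=(2\pi)^{-d}dk$, and $\omega_d$ for the volume of the unit ball. Set

$$
\mathcal E_p(V)=\operatorname{Tr}H_p(V)_-,\qquad 
\mathcal E_p^{\rm cl}(V)=\iint (V(x)-T_p(k))_+\,dx\,d\nu(k),
$$

$$
\alpha=\frac{d+1}2,\qquad c_d=\frac{\omega_d}{2^{\alpha}(2\pi)^d},\qquad I(V)=\frac{c_d}{\alpha}\int V_+^\alpha\,dx .
$$

The operator $Q_p$ of Vugalter and Weidl [VW] is unitarily equivalent to $p^{-1}H_p(V)$: conjugate by $e^{i(m_+/M)P\cdot x}$ and dilate by $y=px$. Their eigenvalue sum and its phase space counterpart are therefore $S_p=\mathcal E_p/p$ and $\Sigma_p=\mathcal E_p^{\rm cl}/p$.

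### Known results

The main theorem of [VW] (Theorem 5 there) states that, as $p\to\infty$,

$$
S_p(V)=(1+o(1))\,\Sigma_p(V)=(1+o(1))\,\frac{\omega_d\,p^{(d-1)/2}}{(d+1)\,2^{(3d-1)/2}\,\pi^d}\int V_+^{(d+1)/2}\,dx. \tag{1}
$$

For $d\ge4$ it assumes $V\in L^\alpha\cap L^{d+1}$. For $d=3$ it assumes that $V\in L^\theta\cap L^4$ for some $\theta<2$, and that $V$ has bounded continuous second derivatives. Whether $V\in L^2\cap L^4$ suffices is posed as an open problem in [VW, Remark 7]. A companion result [VW, Theorem 6] gives the local spectral density, under similar extra assumptions in every dimension.

The proof of (1) occupies Sections 3–8 and part of Appendix I of [VW]. It derives a Lieb–Thirring bound from a generalized Cwikel inequality. It then smooths the symbol at a variable scale, deforms it, and estimates its second derivatives in order to apply both Berezin–Lieb inequalities. For $d\ge4$ it ends with a density argument.

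I know of no other proof of (1), but there is relevant later work.

- Bounds on the number of eigenvalues for general kinetic energies were proved in [HHRV] and [HKRV]. The former applies them to this operator.
- Rumin [Ru] proved a Lieb–Thirring inequality for general kinetic energies. Like the counting bounds, it does not give the sharp constant in (1).
- For Schrödinger operators with rough potentials, a streamlined proof of Weyl's law is given in [F2]. Its upper bound combines coherent states, mollification of the potential, IMS localization, and the Lieb–Thirring inequality as a separate input.

### Results

**Theorem 1.** *Let $d\ge2$ and let $V\in L^{\alpha}(\mathbb R^d)\cap L^{d+1}(\mathbb R^d)$ be real. Then*

$$
\lim_{p\to\infty}p^{-\alpha}\mathcal E_p(V)=\lim_{p\to\infty}p^{-\alpha}\mathcal E^{\rm cl}_p(V)=I(V).
$$

This is (1). (If $V_+=0$, all three terms in (1) vanish.)

**Corollary 2.** *Let $U,V\in L^{\alpha}\cap L^{d+1}$ be real. Let $\varrho_p=\sum_j|u_j|^2$, where the $u_j$ are the orthonormal eigenfunctions of $H_p(V)$ with negative eigenvalues. Then*

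$$
\lim_{p\to\infty}p^{-\alpha}\int U\varrho_p\,dx=c_d\int U\,V_+^{(d-1)/2}\,dx .
$$

Since $L^\theta\cap L^{d+1}\subset L^\alpha$ for $\theta<\alpha$, these statements contain Theorems 5 and 6 of [VW]. They remove the additional smoothness and decay assumptions, and so answer the open problem above.

### What is new

The main contribution is the proof of the upper bound. Following Rumin, we split a function into low and high momenta at each energy and integrate over the energy. The new step is to pair each momentum cutoff with a level set of $V$ and to keep the cross term as a separate Hilbert–Schmidt norm. That norm is negligible by a classical computation for time–frequency limiting operators, due to Landau [La].

The result is a single inequality, (8) below, which gives both the sharp constant and the majorant for dominated convergence. No Cwikel or Lieb–Thirring inequality is needed as input. The upper bound uses no coherent states, no localization formula and no approximation of $V$, and the symbol is never smoothed or differentiated.

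The lower bound is the usual Berezin–Lieb argument [Be, Li], with a band-limited window so that it too uses only the sublevel sets of $T_p$.

Sections 2 and 3 contain the entire proof of Theorem 1, and Section 4 proves Corollary 2. Section 5 is a supplement showing that the same inequality also yields the uniform bounds in Theorems 1–4 of [VW].

We use the unitary Fourier transform and two instances of Tonelli's theorem. For measurable $t\ge0$ and $\beta>0$,

$$
\begin{aligned}
\iint (V(x)-t(k))_+\,dx\,d\nu(k)&=\int_0^\infty|\{V>E\}|\;\nu\{t<E\}\,dE,\\
\frac1\beta\int V_+^\beta\,dx&=\int_0^\infty|\{V>E\}|\,E^{\beta-1}\,dE .
\end{aligned}\tag{2}
$$

## 2. The sublevel sets of the kinetic energy

For $E>0$ and $\rho\ge0$ put

$$
K_p(E)=\{T_p<E\},\qquad n_p(E)=\nu(K_p(E)),
$$

$$
K_p^\rho(E)=\{k:\ k+q\in K_p(E)\text{ for all }|q|\le\rho\}.
$$

Note that $K_p^0(E)=K_p(E)$.

**Lemma 3.**

(a) *For $p\ge M$ and $E>0$ we have $n_p(E)\le C_d\,(p^\alpha E^{\alpha-1}+E^d)$.*

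(b) *For fixed $E>0$ and $\rho\ge0$ we have $p^{-\alpha}\,\nu(K_p^\rho(E))\to c_dE^{\alpha-1}$ as $p\to\infty$.*

*Proof.* We first show that $K_p(E)$ is an ellipsoid. This is standard two-body kinematics and also appears in [VW, Appendix I]. Put

$$
W=E+\sqrt{p^2+M^2},\qquad s=W^2-p^2>M^2,\qquad h=\tfrac12(s+m_+^2-m_-^2)>0 .
$$

Let $a$ and $b$ be the lengths of the vectors $(k,m_+)$ and $(P-k,m_-)$. Their sum is $(P,M)$, so $W-a+b>0$. Also $h+pk_1+Wa>0$, because $Wa\ge p|k_1|$. Hence

$$
a+b<W\iff b^2<(W-a)^2\iff Wa<h+pk_1\iff W^2a^2<(h+pk_1)^2 .
$$

Write $k=(k_1,k_\perp)$ and complete the square. Then $T_p(k)<E$ if and only if

$$
\frac{s}{W^2}\Big(k_1-\frac{hp}{s}\Big)^2+|k_\perp|^2<r^2,\qquad 
r^2=\frac{h^2}{s}-m_+^2=\frac{(s-M^2)\big(s-(m_+-m_-)^2\big)}{4s}.
$$

This ellipsoid has one semi-axis $rW/\sqrt s\ge r$ and $d-1$ semi-axes $r$. Thus

$$
n_p(E)=\frac{\omega_d}{(2\pi)^d}\;W\,\frac r{\sqrt s}\;r^{d-1}. \tag{3}
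$$

(a) We have $4r^2\le s-M^2=E(2W-E)$. So $r/\sqrt s\le\frac12$ and $r^2\le EW/2$, and (3) gives

$$
n_p(E)\le c_d\,W^\alpha E^{\alpha-1}. \tag{4}
$$

Now use $W\le E+2p$ and $2\alpha-1=d$.

(b) As $p\to\infty$ we have $W\sim p$, $s\sim2Ep$ and $r^2\sim Ep/2$. So (3) gives the claim for $\rho=0$. All semi-axes are at least $r$, so for $r>\rho$ the set $K_p^\rho(E)$ contains the ellipsoid shrunk about its centre by the factor $1-\rho/r$. Therefore

$$
(1-\rho/r)^d\,n_p(E)\le\nu(K_p^\rho(E))\le n_p(E).
$$

Since $r\to\infty$, the claim follows. ∎

## 3. Proof of Theorem 1

Let $p\ge\max\{M,1\}$ and $A_E=\{V>E\}$. By (2) and the hypothesis on $V$,

$$
\int_0^\infty|A_E|\,(E^{\alpha-1}+E^d)\,dE<\infty. \tag{5}
$$

Also $\mathcal E_p^{\rm cl}(V)=\int_0^\infty|A_E|\,n_p(E)\,dE$. So Lemma 3 and dominated convergence give $p^{-\alpha}\mathcal E_p^{\rm cl}(V)\to I(V)$. It remains to treat $\mathcal E_p(V)$.

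### Upper bound

Fix $\varepsilon>0$. For any two orthogonal projections $X$ and $\Pi$, with $\Pi^\perp=1-\Pi$,

$$
\begin{aligned}
\|Xu\|^2&=\|X\Pi u\|^2+2\operatorname{Re}\langle \Pi^\perp X\Pi u,\Pi^\perp u\rangle+\|X\Pi^\perp u\|^2\\
&\le\|X\Pi u\|^2+\varepsilon^{-1}\|\Pi^\perp X\Pi u\|^2+(1+\varepsilon)\|\Pi^\perp u\|^2 .
\end{aligned}\tag{6}
$$

We apply this to $X_E=\mathbf 1_{A_E}(x)$ and $\Pi_E=\mathbf 1_{K_p(E')}(D)$, where $E'=(1+\varepsilon)E$. By Tonelli's theorem, for $u\in H^{1/2}$,

$$
\int_0^\infty\|X_Eu\|^2dE=\int V_+|u|^2dx,\qquad 
(1+\varepsilon)\int_0^\infty\|\Pi_E^\perp u\|^2dE=\langle u,T_p(D)u\rangle .
$$

Integrating (6) over $E$ therefore gives

$$
-\langle u,Hu\rangle\le\int_0^\infty\Big(\|X_E\Pi_Eu\|^2+\varepsilon^{-1}\|\Pi_E^\perp X_E\Pi_Eu\|^2\Big)dE. \tag{7}
$$

The negative spectral subspace of $H$ lies in its domain, since $H$ is bounded below. Summing (7) over an orthonormal basis of this subspace, we obtain

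$$
\mathcal E_p(V)\le\int_0^\infty\Big(\|X_E\Pi_E\|_{\rm HS}^2+\varepsilon^{-1}\|\Pi_E^\perp X_E\Pi_E\|_{\rm HS}^2\Big)dE, \tag{8}
$$

where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

Let $f_E$ be the Fourier transform of $\mathbf 1_{A_E}$, so that $\int|f_E|^2=|A_E|<\infty$. In momentum space $X_E$ has the kernel $(2\pi)^{-d/2}f_E(k'-k)$. Hence

$$
\|X_E\Pi_E\|_{\rm HS}^2=|A_E|\,n_p(E'), \tag{9}
$$

$$
\|\Pi_E^\perp X_E\Pi_E\|_{\rm HS}^2=\int|f_E(q)|^2\;\nu\{k\in K_p(E'):\ k+q\notin K_p(E')\}\,dq. \tag{10}
$$

Fix $E$. The measure in (10) is at most $n_p(E')-\nu(K_p^{|q|}(E'))$. By Lemma 3, this is $O(p^\alpha)$ uniformly in $q$, and $o(p^\alpha)$ for each $q$. By dominated convergence, (10) is $o(p^\alpha)$.

Moreover, (10) is at most (9). By Lemma 3(a), $p^{-\alpha}$ times the integrand of (8) is therefore bounded by a constant $C(d,\varepsilon)$ times the integrand of (5). Dominated convergence in $E$ yields

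$$
\limsup_{p\to\infty}p^{-\alpha}\mathcal E_p(V)\le\int_0^\infty|A_E|\;c_d\big((1+\varepsilon)E\big)^{\alpha-1}dE=(1+\varepsilon)^{\alpha-1}I(V).
$$

Now let $\varepsilon\to0$.

### Lower bound

Fix a Schwartz function $g$ with $\|g\|_2=1$ and $\hat g$ supported in the unit ball. For $\rho>0$ put

$$
\psi_{y,k}(x)=e^{ik\cdot x}\rho^{d/2}g(\rho(x-y)).
$$

The potential energy of this state is

$$
V_\rho(y):=\langle\psi_{y,k},V\psi_{y,k}\rangle=\int V(y+z/\rho)\,|g(z)|^2dz .
$$

Its kinetic energy $t(k):=\langle\psi_{y,k},T_p(D)\psi_{y,k}\rangle\ge0$ does not depend on $y$. The Fourier transform of $\psi_{y,k}$ is supported within distance $\rho$ of $k$, so $t(k)<E$ whenever $k\in K_p^\rho(E)$.

By Plancherel's theorem, $\iint|\langle\psi_{y,k},u\rangle|^2\,dy\,d\nu(k)=\|u\|^2$ for all $u\in L^2$. Using this, then $H_-\ge0$ and $H_-\ge-H$, and finally (2), we get

$$
\begin{aligned}
\mathcal E_p(V)&=\iint\langle\psi_{y,k},H_-\psi_{y,k}\rangle\,dy\,d\nu(k)
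\ge\iint(V_\rho(y)-t(k))_+\,dy\,d\nu(k)\\
&\ge\int_0^\infty|\{V_\rho>E\}|\;\nu(K_p^\rho(E))\,dE .
\end{aligned}
$$

Fatou's lemma and Lemma 3(b) give $\liminf_{p\to\infty}p^{-\alpha}\mathcal E_p(V)\ge I(V_\rho)$. As $\rho\to\infty$ we have $V_\rho\to V$ in $L^\alpha$, and hence $I(V_\rho)\to I(V)$. This proves Theorem 1. ∎

## 4. Proof of Corollary 2

We differentiate Theorem 1 with respect to the potential, as in [ELSS], [VW] and [F2]. By linearity we may assume $U\ge0$.

For $p\ge M$ the right side of (8) is finite, so $H_p(V)_-$ is trace class. Let $\lambda_j<0$ be the eigenvalue of $u_j$. For $\tau\in\mathbb R$ and any finite set of indices $j$,

$$
\sum_j|\lambda_j|+\tau\sum_j\int U|u_j|^2dx=-\sum_j\langle u_j,H_p(V+\tau U)u_j\rangle\le\mathcal E_p(V+\tau U).
$$

Hence $\int U\varrho_p$ is finite, and $\tau\int U\varrho_p\le\mathcal E_p(V+\tau U)-\mathcal E_p(V)$ for all real $\tau$. For $0<\tau\le1$, Theorem 1 now gives

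$$
\frac{I(V)-I(V-\tau U)}\tau\le\liminf_{p\to\infty}p^{-\alpha}\!\int U\varrho_p\le\limsup_{p\to\infty}p^{-\alpha}\!\int U\varrho_p\le\frac{I(V+\tau U)-I(V)}\tau .
$$

As $\tau\to0$, both outer terms tend to $c_d\int UV_+^{\alpha-1}$ by dominated convergence, with majorant $c_dU(|V|+U)^{\alpha-1}$. ∎

## 5. Supplement: the uniform bounds

Nothing in this section is used above. Let $N_p(V)$ be the dimension of the negative spectral subspace of $H_p(V)$. Let $[V]_\theta=\sup_{E>0}E^\theta|\{V>E\}|$, the $\theta$-th power of the weak $L^\theta$ norm of $V\ge0$.

**Proposition 4.** *Let $d\ge3$, $V\ge0$ and $p\ge M$. Put $\ell=1+\ln(p/M)$ if $d=3$, and $\ell=1$ if $d\ge4$. Each of the following holds whenever its right side is finite, with $C$ depending only on $d$ and $\theta$:*

$$
\begin{aligned}
\text{(i)}\quad&\mathcal E_p(V)\le C\Big(p^\alpha\!\int V^\alpha+\int V^{d+1}\Big),\\
\text{(ii)}\quad&\mathcal E_p(V)\le C\Big(p^\theta M^{d+1-2\theta}[V]_\theta+\int V^{d+1}\Big),&&\tfrac{d+1}2<\theta<\tfrac d2+1,\\
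\text{(iii)}\quad&N_p(V)\le C\Big(\ell\,p^\alpha\!\int V^{\alpha-1}+\int V^{d}\Big),\\
\text{(iv)}\quad&N_p(V)\le C\Big(p^{\theta+1}M^{d-1-2\theta}[V]_\theta+\int V^{d}\Big),&&\tfrac{d-1}2<\theta<\tfrac d2 .
\end{aligned}
$$

These correspond to Theorems 3, 4, 1 and 2 of [VW], in that order. For $d=3$, the version of (i) in [VW] has an extra factor $1+\ln(p/M)$, which was the obstacle there to treating all of $L^2\cap L^4$.

*Proof.* **Two phase space bounds.** Take $\varepsilon=1$ in (8) and bound (10) by (9). This gives

$$
\mathcal E_p(V)\le2\int_0^\infty|A_E|\,n_p(2E)\,dE=\int_0^\infty|\{2V>E\}|\,n_p(E)\,dE. \tag{11}
$$

If $u$ lies in the negative spectral subspace of $H_p(V)$, then $\langle u,T_p(D)u\rangle\le-\langle u,H_p(2V)u\rangle$. So (7), for the potential $2V$ and $\varepsilon=1$, gives

$$
\langle u,T_p(D)u\rangle\le2\int_0^\infty\big\|\mathbf 1_{\{2V>E\}}(x)\,\mathbf 1_{\{T_p<2E\}}(D)\,u\big\|^2dE .
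$$

Let $N\le N_p(V)$ be finite. Since $T_p>0$ almost everywhere, we can choose $u_1,\dots,u_N$ in this subspace so that the functions $T_p(D)^{1/2}u_j$ are orthonormal, as in [F1]. Sum over $j$ and use $\|a(x)b(D)\|_{\rm HS}^2=\int|a|^2dx\int|b|^2d\nu$. Since $N$ is arbitrary, we obtain

$$
\begin{aligned}
N_p(V)&\le2\int_0^\infty|\{2V>E\}|\int_{\{T_p<2E\}}\frac{d\nu}{T_p}\,dE
=\iint\Big(\frac{4V(x)}{T_p(k)}-1\Big)_+dx\,d\nu(k)\\
&=\int4V(x)\int_0^{4V(x)}\frac{n_p(E)}{E^2}\,dE\,dx .
\end{aligned}\tag{12}
$$

**A finer volume bound.** For $E>p$ we have $W\le3E$ and use (4). For $E\le p$ we use (3), with $W\le3p$, $r^2\le3pE/2$ and $r/\sqrt s\le\min\{1,r/M\}$. Together these give

$$
n_p(E)\le C\big(E^d+p^\alpha E^{\alpha-1}w(E)\big),\qquad w(E)=\min\{1,\sqrt{pE}/M\}\,\mathbf 1_{\{E\le p\}}. \tag{13}
$$

Splitting the integrals at $E=M^2/p$, we find, for $0<\sigma<\frac12$,

$$
\int_0^\infty\frac{w(E)}E\,dE=2+2\ln\frac pM,\qquad 
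\int_0^\infty\frac{w(E)}{E^{1+\sigma}}\,dE\le C_\sigma\Big(\frac p{M^2}\Big)^\sigma . \tag{14}
$$

**Conclusion.** Insert (13) into (11) and (12). The term $E^d$ contributes $C\int V^{d+1}$ and $C\int V^d$, respectively. The other term is treated as follows.

- For (i), and for (iii) with $d\ge4$, use $w\le1$.
- For (iii) with $d=3$, use the first formula in (14).
- For (ii), use $|\{2V>E\}|\le2^\theta[V]_\theta E^{-\theta}$ and (14) with $\sigma=\theta-\alpha$.
- For (iv), integrate first in $x$. Since $\theta>1$, we have $\int_{\{4V>E\}}V\,dx\le C[V]_\theta E^{1-\theta}$. Then use (14) with $\sigma=\theta-\alpha+1$. ∎

The general inequalities (11) and (12) are not new. The first follows by duality from [Ru, §1.2], so the logarithm in [VW, Theorem 3] could also be removed that way. A slightly stronger form of the second is proved in [HKRV].
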